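# Two-loop spectator phase and CP-asymmetry for $B\to 1^1P_1\,\gamma$ decays

Claude

*Autonomous unpublished manuscript*

At next-to-leading order (NLO), hard-spectator scattering through the up-quark loop carries no strong phase. We calculate this phase at its first non-vanishing order, $\alpha_s^2$. It is the absorptive part of the two-loop $b\to dg\gamma$ amplitude of the current-current operators, with a massless loop quark and the gluon collinear to the $d$ quark. We obtain it in closed form for any gluon momentum fraction. In $B_d^0\to(b_1,h_1)\gamma$ it enlarges the spectator part of the direct CP asymmetry by about 40% and 60%, and it leaves the branching ratios practically unchanged. The same kernel applies to $\rho$ and $\omega$. The charm-loop correction of the same order is not calculated.

## 1. Introduction.

In $b\to d\gamma$ transitions the up- and charm-quark loops have comparable CKM factors with different weak phases. The direct CP asymmetry measures the difference of their absorptive parts.

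Aslam and Riazuddin [1] applied NLO QCD factorization [2,3] to the $1^1P_1$ mesons $b_1(1235)$ and $h_1(1170)$. They found branching ratios near $0.7\times10^{-6}$ and asymmetries near $-10\%$, with the spectator term reducing the asymmetry. Radiative decays to axial-vector mesons were later studied in the pQCD approach [4] and in soft-collinear effective theory (SCET) [5].

Several ingredients of the next order are known. The two-loop $b\to d\gamma$ vertex [6] has been extended to three loops [7,8], and Ali, Pecjak and Greub obtained the $\alpha_s^2$ spectator kernels of the dipole operators [9]. They identified the two-loop kernel of the current-current operators as the main obstacle to completing spectator scattering at this order. To our knowledge it is still unknown. The recent inclusive calculation [10] integrates over the emitted gluon, and Ref. [11] concerns the soft-gluon limit.

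In this paper we calculate the absorptive part of that kernel for the up-quark loop, for both current-current operators and with full colour dependence. This gives the complete leading strong phase of the up-quark spectator amplitude. It is one part of the next-to-next-to-leading order (NNLO) asymmetry, and Section 4.2 states what is still missing.

## 2. Effective Hamiltonian.

With $\lambda_p=V_{pb}V_{pd}^*$ and the QCD penguin operators neglected,

$$
\mathcal H_{\rm eff}=\frac{4G_F}{\sqrt2}\Big\{\sum_{p=u,c}\lambda_p(C_1Q_1^p+C_2Q_2^p)-\lambda_t(C_7Q_7+C_8Q_8)\Big\},\tag{1}
$$

$$
Q_1^p=(\bar d_\alpha\gamma_\mu P_Lp_\beta)(\bar p_\beta\gamma^\mu P_Lb_\alpha),\qquad Q_2^p=(\bar d\gamma_\mu P_Lp)(\bar p\gamma^\mu P_Lb),
$$

$$
Q_7=\frac{em_b}{16\pi^2}\bar d\sigma^{\mu\nu}P_Rb\,F_{\mu\nu},\qquad Q_8=\frac{gm_b}{16\pi^2}\bar d\sigma^{\mu\nu}T^aP_Rb\,G^a_{\mu\nu}.
$$

We use $D_\mu=\partial_\mu+ieQA_\mu+igT^aG_\mu^a$, with charges $Q_u=2/3$, $Q_d=-1/3$ and $N=3$ colours. We write $z=m_c^2/m_b^2$ and $\bar x=1-x$. In partonic amplitudes we set $m_b=1$.

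## 3. Theoretical framework for the $B\to1^1P_1\gamma$ decays.

At leading power in $1/m_b$ the amplitude is proportional to $(\lambda_u\mathcal C^u+\lambda_c\mathcal C^c)\langle M\gamma|Q_7|\bar B\rangle$, where $\mathcal C^p=C_7+\mathcal C^p_{\rm ver}+\mathcal C^p_{\rm sp}$. The vertex and spectator terms are fixed by two partonic amplitudes,

$$
\langle d(p')\gamma(q)|Q_i|b\rangle=\frac{\alpha_s}{4\pi}r_i\langle Q_7\rangle\quad(i\ne7),\qquad
\langle d(\bar\tau p')g(\ell)\gamma(q)|Q_i|b\rangle=\frac{eg}{8\pi^2}\sqrt{\bar\tau}\,T^cB_i(\tau),\tag{2}
$$

with $\ell=\tau p'$. All outgoing particles have negative helicity. Angular momentum then requires opposite $b$-quark spins in the two amplitudes, so the second has no collinear pole. Its hard part is the coefficient of the SCET current $J^{B1}$ [3,9].

The factorization formula, Eq. (13) of Ref. [9] with the tree-level jet function, reads

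$$
\mathcal C_{\rm sp}=\frac{\alpha_s(\mu_h)}{4\pi}\frac{C_F}{2N}H_M\sum_{i\ne7}C_i\int_0^1\frac{d\tau}{\tau}\,\phi_\perp(\tau)\Big[B_i-\frac{\alpha_s}{4\pi}r_iB_7\Big],\qquad H_M=\frac{4\pi^2f_Bf_\perp}{m_B\lambda_BT_1(0)}.\tag{3}
$$

Here $\mu_h$ is the hard-collinear scale, and $\phi_\perp$ is symmetric for $1^1P_1$ states. Loop corrections to the jet function are real.

At lowest order [2],

$$
B_7=2,\qquad B_8=-2Q_d\,\tau/\bar\tau,\qquad B_1=0,\qquad B_2=-\tfrac12Q_u\,\tau\,h(\tau,z).
$$

The loop function satisfies $h(\tau,0)=-2/\tau$. For $\tau>4z$ it has ${\rm Im}\,h=(4\pi z/\tau^2)\ln\frac{1+v}{1-v}$, with $v=\sqrt{1-4z/\tau}$. The up-quark kernel $B_2=Q_u$ is therefore real.

**Result.** For a massless loop quark and $i=1,2$,

$$
{\rm Im}\Big[B_i-\frac{\alpha_s}{4\pi}r_iB_7\Big]=\frac{\alpha_s}{2}\,k_i(\tau)+O(\alpha_s^2),\tag{4}
$$

$$
\boxed{\begin{aligned}
k_i(\tau)={}&Q_u\Big\{c_d+(c_2-c_3)\Big(\frac12-\frac{\tau\ln\tau}{\bar\tau}-\tau\Lambda\Big)+c_3\Big(\Sigma-\frac52\Big)+c_1\frac{\ln\bar\tau}{\tau}\Big\}\\
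&+Q_d\Big\{\frac{7c_2+2c_3-2c_1}{9}\,\frac{\tau}{\bar\tau}-\frac{c_1}{3}\Big\}.
\end{aligned}}\tag{5}
$$

The functions are

$$
\Lambda=\frac{\pi^2}{6}-{\rm Li}_2\Big(1-\frac1\tau\Big),\qquad Y=\frac{{\rm Li}_2(\bar\tau)-\pi^2/6}{\tau},
$$

$$
\Sigma=\tfrac23\big[1+4\tau+(4\tau-1)\ln\tau+\tau(3-4\tau)\Lambda+Y\big].
$$

The colour factors $(c_d,c_1,c_2,c_3)$ are $(C_F,-\frac1{2N},C_F,-\frac1{2N})$ for $Q_2$ and $(0,0,\frac12,\frac12)$ for $Q_1$. In both cases $c_d-c_1=c_2-c_3$. The rest of this section derives Eq. (5).

### 3.1. Cuts and tree amplitudes.

The absorptive part is $\frac12\sum\int d\Phi\,\mathcal T\mathcal M$, where $\mathcal M$ is the weak decay amplitude and $\mathcal T$ the rescattering amplitude. We follow the quark line continuously through the weak vertex, so a cut antiquark gives a factor $-1$. Five cuts contribute, where $g'$ is an intermediate gluon:

| Cut | Rescattering | Spectator | Mass squared $s$ | $\mathcal M\times\mathcal T$ |
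|---|---|---|---|---|
| I | $du\bar u\to dg\gamma$ | none | $1$ | tree × tree |
| II | $du\bar u\to d\gamma$ | $g$ | $\bar\tau$ | tree × tree |
| III | $g'u\bar u\to g\gamma$ | $d$ | $\tau$ | tree × tree |
| IV | $u\bar u\to g\gamma$ | $d$ | $\tau$ | tree × loop |
| V | $dg'\to d\gamma$ | $g$ | $\bar\tau$ | loop × tree |

The other cuts drop out for the following reasons.

- The on-shell one-loop $b\to dg$ amplitude vanishes.
- The cut in $(p_d+\ell)^2$ belongs to the SCET matrix element.
- The tree amplitude $u\bar u\to g\gamma$ vanishes for two negative-helicity bosons. With a small quark mass it is non-zero, but the associated infrared divergences multiply ${\rm Im}\,h\propto z\ln z$ and leave nothing at $z=0$.

We use spinors with $P_L\not k=|k]\langle k|$ and $[p'q]=\langle qp'\rangle=1$, and expand

$$
|k_i]=a_i|p']+b_i|q],\qquad [ij]=a_ib_j-a_jb_i=\langle ji\rangle^*.
$$

The left-handed $b$-quark spinor is $|\chi]=|q]$ for $r_i$ and $|\chi]=|p']$ for $B_i$. The weak amplitude for $b\to d_1u_2\bar u_3$ is $2\langle12\rangle[\chi3]$.

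The polarization vectors are $\varepsilon^\mu(k)=\langle k|\gamma^\mu|r]/(\sqrt2[kr])$, with $r=p'$ for the photon and $r=q$ for the gluon. With these conventions $\langle Q_7\rangle=\sqrt2e/8\pi^2$. The eikonal factors $k_i\cdot\varepsilon/k_i\cdot k$ for the photon and the gluon are

$$
F_i=\sqrt2\,b_i/a_i,\qquad E_i=-\sqrt2\,a_i/(\tau b_i).
$$

All the tree rescattering amplitudes are of Parke–Taylor type [12]. Adding a negative-helicity boson multiplies them exactly by the charge- or colour-weighted sum of eikonal factors. They follow from three seeds, in which $g'$ has negative helicity:

$$
\mathcal T(d_1u_2\bar u_3\to d)=\frac{2g^2[12]^2}{[1d][23]},\quad
\mathcal T(g'_1u_2\bar u_3\to0)=\frac{\sqrt2g[12]^2}{[23]},\quad
\mathcal T(d_1g'_4\to d)=\frac{\sqrt2g[14]^2}{[d1]}.\tag{6}
$$

For the other helicity of $g'$ the required amplitudes vanish. In cuts I and II, $c_d,c_1,c_2,c_3$ are the colour factors for emitting $g$ from the final $d$ quark and from lines $1,2,3$.

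### 3.2. Phase-space averages.

Each cut has total momentum $sp'+q$. After the rescaling $a_i\to\sqrt s\,a_i$, momentum conservation says that $(a_i)$ and $(b_i)$ are orthonormal vectors. The phase space is then the invariant average $\langle\cdots\rangle$ over such vectors, as in on-shell calculations of anomalous dimensions [13]. Its volume is $1/8\pi$ for two particles and $s/256\pi^3$ for three. The average is symmetric under $a\leftrightarrow b$ and under relabelling of the particles.

For three particles we take $c^2=x$, $n^2=\bar x$, $\sigma_2^2+\sigma_3^2=1$, $|w_1|^2=t$, $|w_2|^2=\bar t$, and

$$
a=(c,\ n\sigma_2,\ n\sigma_3),\qquad b=(nw_1,\ -c\sigma_2w_1-\sigma_3w_2,\ -c\sigma_3w_1+\sigma_2w_2).
$$

Then

$$
[23]=nw_2,\qquad [12]=-\sigma_2w_1-c\sigma_3w_2,\qquad [31]=\sigma_3w_1-c\sigma_2w_2 .
$$

The measure is $2\bar x\,dx\,d\sigma_2^2\,dt\,d\varphi/2\pi$, where $\varphi$ is the phase of $\xi=w_2/w_1$.

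The $\varphi$ average selects the constant term of a Laurent series in $\xi$. For a pole at finite $\xi_0$ we use $\langle\xi^2/(\xi-\xi_0)\rangle=\xi_0/(1+|\xi_0|^2)$. With $L=[12]$ and $x_i=|a_i|^2$ we find:

| | Integrand | Average over $b$ at fixed $a$ | Value |
|---|---|---|---|
| $G_1$ | $L^2L^*/(a_2b_1)$ | $-(2\bar x_3-x_2/\bar x_1)/2\bar x_1$ | $-1$ |
| $G_2$ | $L^2L^*a_3/(a_1[23])$ | $-x_3(2\bar x_3-x_1x_3/\bar x_1)/2\bar x_1$ | $-2/9$ |
| $G_3$ | $L^2L^*a_3/(a_1a_2b_3)$ | $0$ | $0$ |
| $G_4$ | $L^2a_2^*a_3/(a_1b_1[23])$ | $2x_2x_3/\bar x_1^2$ | $1/3$ |
| $G_5$ | $L^2a_1^*a_3/(a_1a_2b_2b_3)$ | $x_3/\bar x_2$ | $1/2$ |
| $G_6$ | $L^2b_1^*/(a_1a_2b_2)$ | $-(x_1+2x_3)/2\bar x_2^2$ | $-3/2$ |
| $G_7$ | $L^2a_3b_1^*/(a_1a_2[23])$ | $x_3/\bar x_1$ | $1/2$ |
| $G_8$ | $L^2a_2^*a_3/(a_1b_2[31])$ | $-2x_2x_3/\bar x_2^2$ | $-1$ |
| $G_9$ | $L^2a_2^*a_3^2/(a_1a_2b_3[31])$ | $x_3/\bar x_2$ | $1/2$ |

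Two further averages have a double pole at $b_1=0$. We average over $\varphi$ first, as dimensional regularization does. Both then diverge logarithmically at $x\to1$, where the $u\bar u$ pair is collinear with the photon. We require the squared pair mass $s\bar x\bar t$ to exceed $\eta$. For $\eta\to0$,

$$
\Big\langle\frac{L^2L^*a_1b_3}{a_2a_3b_1^2}\Big\rangle=\int dx\,dt\,\frac{x(1-2\bar x\bar t)}{\bar x}=J_s,\qquad
\Big\langle\frac{L^2b_2^*b_3}{a_2a_3b_1^2}\Big\rangle=\int dx\,dt\,\frac{x-\bar x\bar t}{\bar x}=J_s,\tag{7}
$$

where $J_s=\ln(s/\eta)-\frac52$.

In the singular region both integrands reduce to $b_2^2b_2^*b_3/(a_2a_3b_1^2)$. Together with its measure, this is invariant under rescaling of $a_2$ and $a_3$. It is therefore the same function of the pair momenta in cuts I–III. We shall see that its coefficients add up to zero, so the sum does not depend on the regulator.

### 3.3. Evaluation of the cuts.

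Contributions to ${\rm Im}\,B_i$ are given in units of $\alpha_s/2$. We define

$$
S=Q_u\frac{[23]}{a_2a_3}-Q_d\frac{b_1}{a_1},\qquad I_j=\Big\langle\frac{L^2L^*b_3S}{b_1[23]}\,\frac{a_j}{b_j}\Big\rangle .
$$

The symmetries of the average and the identity $a_2b_3/(b_2[23])=1/b_2+a_3/[23]$ give

$$
\begin{aligned}
I_1&=Q_uJ_s-Q_dG_2=Q_uJ_s+\tfrac29Q_d,\\
I_2&=-Q_uG_3+Q_d(G_1-G_2)=-\tfrac79Q_d,\\
I_3&=Q_uG_1-Q_dG_2=-Q_u+\tfrac29Q_d .
\end{aligned}\tag{8}
$$

The first seed in Eq. (6), with only the photon added and $|\chi]=|q]$, gives the vertex phase

$$
{\rm Im}\,r_i=\pi c_dI_3.\tag{9}
$$

**Cut I.** The absorptive amplitude is

$$
2eg^3T^c\!\int\! d\Phi_3\,\frac{L^2L^*b_3}{[1d][23]}\big[Q_d(F_d-F_1)+Q_u(F_3-F_2)\big]\big[c_dE_d-c_1E_1-c_2E_2+c_3E_3\big].
$$

Since $E_d$ is singular, we set $|d]=\sqrt{\bar\tau}\,(|p']+\zeta|q])$ and let the gluon balance the transverse momentum. Then $E_d=-\sqrt2/\zeta$, $F_d=\sqrt2\zeta$ and $[1d]=\sqrt{\bar\tau}(a_1\zeta-b_1)$. The $1/\zeta$ term averages to zero by angular momentum conservation. The finite term is

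$$
k_{\rm I}=\frac{c_3I_3-c_2I_2-c_1I_1}{\tau\bar\tau}+\frac{c_dQ_uJ_1}{\bar\tau},\qquad s=1.\tag{10}
$$

**Cut II.** The gluon now comes from the weak amplitude. Before rescaling, emission from an outgoing quark replaces $\langle i|$ by $-\sqrt2g(a_i\langle i|+\tau\langle p'|)/(\tau b_i)$. Emission from the antiquark gives $-gE_3$.

The $b$ quark does not contribute. Its eikonal factor vanishes, and its magnetic coupling acts only on its right-handed component. Hence

$$
k_{\rm II}=\frac{\bar\tau}{\tau}(c_1I_1+c_2I_2-c_3I_3)+c_1K_1-c_2K_2,\qquad s=\bar\tau,\tag{11}
$$

$$
K_1=\Big\langle\frac{L^2b_3Sb_2^*}{b_1^2[23]}\Big\rangle=Q_uJ_{\bar\tau}+Q_dG_4=Q_uJ_{\bar\tau}+\frac{Q_d}{3},
$$

$$
K_2=\Big\langle\frac{L^2b_3Sb_1^*}{b_1b_2[23]}\Big\rangle=Q_uG_5-Q_d(G_6+G_7)=\frac{Q_u}2+Q_d .
$$

**Cut III.** Particle 1 is now $g'$, with colour index $a$. We write $y=|b_1|^2$, so that $2p_b\cdot k_1=D\equiv\tau x+y$.

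Emission of $g'$ from an outgoing quark replaces $\langle i|$ by $g$ times $(k_i\cdot\varepsilon/k_i\cdot k_1)\langle i|-\sqrt2\langle1|/[1i]$. Emission from $b$ and $\bar u$ is purely eikonal. The sum of the emissions from $b$ and $u$, and that from $d$ and $\bar u$, are $2\sqrt2g\sqrt{\bar\tau/\tau}\,b_3$ times $\mathcal U/L$ and $\mathcal V/b_1$ respectively, where

$$
\mathcal U=b_1^*+b_2^*\,\frac{\tau a_1^*a_2+b_1^*b_2}{D},\qquad \mathcal V=\frac{b_2^*b_3}{[31]}-\frac\tau{\bar\tau}L^* .
$$

The second seed in Eq. (6) gives

$$
\mathcal T=-\frac{2\sqrt2\,eQ_ug^2}{\sqrt\tau}\frac{L^2}{a_2a_3b_1}\Big(T^cT^a\frac{[31]}{b_3}+T^aT^c\frac{L}{b_2}\Big).
$$

For $Q_2$, the emission matrix $T^a$ multiplies this from the right for $\mathcal U$ and from the left for $\mathcal V$. Therefore

$$
k_{\rm III}=Q_u\big[c_2(U_1+V_2)+c_3(U_2+V_1)\big],\tag{12}
$$

$$
U_1=\Big\langle\frac{L[31]\,\mathcal U}{a_2a_3b_1}\Big\rangle,\quad U_2=\Big\langle\frac{L^2b_3\,\mathcal U}{a_2a_3b_1b_2}\Big\rangle,\quad V_1=\Big\langle\frac{L^2[31]\mathcal V}{a_2a_3b_1^2}\Big\rangle,\quad V_2=\Big\langle\frac{L^3b_3\mathcal V}{a_2a_3b_1^2b_2}\Big\rangle .
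$$

For $Q_1$ only $b$ and $d$ radiate. Equation (12) still holds, because emission from $u$ and $\bar u$ would add $\langle L[23]/(a_2b_2[31])\rangle$. This is odd under $a\leftrightarrow b$ and vanishes.

The Schouten identity $b_3L+b_1[23]+b_2[31]=0$ reduces the $V_i$ to known averages:

$$
\begin{aligned}
V_1&=J_\tau+\frac\tau{\bar\tau}(J_\tau-G_1)=\frac{J_\tau+\tau}{\bar\tau},\\
V_2&=-J_\tau-G_8+G_9-\frac\tau{\bar\tau}(J_\tau+G_3)=\frac32-\frac{J_\tau}{\bar\tau}.
\end{aligned}\tag{13}
$$

For the $U_i$ we use the explicit parametrization, in which $\mathcal U=nw_1^*\mathcal G$ with

$$
\mathcal G=1+(c\sigma_2+\sigma_3\xi^*)\big(c\sigma_2(t-\tau)+\sigma_3t\xi\big)/D .
$$

The integrand of $U_1$ is $-t\,\mathcal G(\sigma_2+c\sigma_3\xi)(\sigma_3-c\sigma_2\xi)/(\bar x\sigma_2\sigma_3)$. Averaging over $\varphi$ and $\sigma_2^2$ leaves

$$
U_1=-\int_0^1\! dx\,dt\;t\Big(1+\frac1D\Big)=\frac12+\ln\tau-\tau\Lambda .\tag{14}
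$$

The integrand of $U_1+U_2$ is $-t\,\mathcal G\,\xi(\sigma_2+c\sigma_3\xi)/[\sigma_2\sigma_3(c\sigma_2+\sigma_3\xi)]$. Its Laurent series changes form at $\sigma_2^2=\bar t/\bar y$. Integrating over both ranges gives $U_1+U_2=2(W_2-W_1)$, where

$$
W_1=\int_{x+y<1}\frac{dx\,dy}{D}\,\frac{(1-x-y)(y-\tau x\bar x)}{\bar x^2},\qquad W_2=\int_{x+y<1}\frac{dx\,dy}{D}\,y^2\ln\frac{xy}{\bar x\bar y}.
$$

In $W_1$ we integrate over $y$ first. In $W_2$ we set $(x,y)=\rho(\bar u,u)$ and integrate over $\rho$. The results are

$$
W_1=\frac12-\tau\Big(1+\ln\tau+\bar\tau\Lambda+\frac{\ln\tau}{2\bar\tau}\Big),
$$

$$
\begin{aligned}
3W_2&=\int_0^1\frac{u^2du}{u+\tau\bar u}\Big[\frac{\ln\bar u}{u^3}+\frac1{u^2}+\frac1{2u}+(u\leftrightarrow\bar u)\Big]\\
&=Y-\tau^2\Lambda+\frac14+\tau-\frac{2-\tau+2\tau^2}{2\bar\tau}\ln\tau .
\end{aligned}
$$

Hence

$$
U_1+U_2=\Sigma-\tfrac32 .\tag{15}
$$

**Cuts IV and V.** These require two finite one-loop amplitudes, which are contained in Refs. [14,15]. We rederive them to fix their signs in our conventions.

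In a background of negative-helicity bosons, the left-handed quark propagator is $i\Pi^{-2}\not\Pi$, where $\Pi=iD$ and $\Pi^{-2}$ is the scalar propagator [16]. We give both bosons the spinor of the incoming quark as reference spinor. Then $\varepsilon\cdot\varepsilon'=0$, and $\not\varepsilon$ annihilates that spinor. Only diagrams with both bosons attached to the loop survive.

For $u_2\bar u_3\to g\gamma$ there are three boxes. With $t_\gamma=(k_2-q)^2$ and $t_g=(k_2-\ell)^2$, they sum to

$$
-\frac{eQ_ug^3}{2\pi^2}(\ell\cdot\varepsilon_\gamma)(q\cdot\varepsilon_g)\langle3|\not q|2]\Big\{\Big(C_F-\frac N2\Big)\big[\mathcal I(s,t_\gamma)-\mathcal I(s,t_g)\big]+\frac N2\,\mathcal I(t_\gamma,t_g)\Big\}T^c .
$$

The Feynman-parameter integral is

$$
\mathcal I(s,t)=\int d^4\alpha\,\delta\Big(1-\sum\alpha_i\Big)\frac{\alpha_3\alpha_4(\alpha_1+\alpha_2)}{(\alpha_1\alpha_4s+\alpha_2\alpha_3t)^2}=\frac1{2st},
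$$

so that

$$
\mathcal T=\frac{eQ_ug^3}{8\pi^2}\frac{\langle\ell q\rangle}{[\ell q]}\Big\{(N-C_F)\frac{[2\ell]}{[3\ell]}-C_F\frac{[2q]}{[3q]}\Big\}T^c .
$$

We multiply by the weak amplitude $-2\sqrt{\bar\tau}\,b_2^*b_3$ and use $\langle|b_2|^2\rangle=-\langle b_2^*b_3a_2/a_3\rangle=\frac12$. This gives $-Q_uN/2$ for $Q_2$, while $Q_1$ gives zero by colour. Thus

$$
k_{\rm IV}=-Q_u(c_2-c_3).\tag{16}
$$

For $b\to d_1g'_4g$ only the triangle survives. Its numerator cancels the Feynman denominator, leaving for $Q_2$

$$
\mathcal M=-\frac{g^2}{24\pi^2}\frac{\langle4\ell\rangle}{[4\ell]}\Big\{T^cT^a\langle1|2\not k_4+\not\ell|\chi]+T^aT^c\langle1|\not k_4+2\not\ell|\chi]\Big\}.
$$

For $Q_1$ the colour matrices are traced. For $|\chi]=|p']$, including the colour matrix of the rescattering, this becomes $-g^2(c_2+2c_3)\langle14\rangle b_4^*T^c/24\pi^2$.

Before rescaling, the third seed in Eq. (6) gives $\mathcal T=-2egQ_d[14]^2/(\sqrt{\bar\tau}a_1)$. Momentum conservation gives $\langle14\rangle[14]=-\bar\tau$ and $b_4^*[14]=a_1$. Therefore

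$$
k_{\rm V}=-\tfrac13Q_d(c_2+2c_3).\tag{17}
$$

**Sum.** In cuts I, II and III, the coefficients of $-Q_u\ln\eta$ are

$$
\frac{c_d-c_1/\tau}{\bar\tau},\qquad\frac{c_1}\tau,\qquad-\frac{c_2-c_3}{\bar\tau}.
$$

They add up to zero because $c_d-c_1=c_2-c_3$. The subtraction in Eq. (4) contributes $-c_dI_3$, by Eq. (9) and $B_7=2$. Adding this to Eqs. (10)–(12), (16) and (17) gives Eq. (5).

### 3.4. Checks.

*Known phases.* Equation (9) gives ${\rm Im}\,r_2=-80\pi/81$, the massless limit of Ref. [6]. The third seed in Eq. (6) similarly gives the known ${\rm Im}\,r_8=8\pi/9$.

*Poles.* The $1/\tau$ poles of cuts I and II cancel. When the $d$ quark is soft, a $1/\bar\tau$ pole can come only from photon emission off that quark. The $Q_u/\bar\tau$ poles of cuts I and III do cancel. The remaining pole has the form of $B_8$.

*Soft gluon.* At $\tau=0$, Eq. (5) becomes

$$
k_i(0)=Q_u\Big[\frac32(c_2-c_3)-\frac52c_3\Big]-\frac13c_1Q_d .
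$$

In this limit the gluon resolves only a light pair collinear with the photon. The pair's quark momentum fraction $x$ has weight $2x\,dx$.

- The abelian part of the hard correction is the one-loop vertex function of Ref. [17], whose imaginary part is $-3\pi-2\pi\ln(x/\bar x)$. Its average is $-5\pi$, which reproduces the term $-\frac52c_3$.
- A $d\bar d$ pair is produced through the gluon penguin with absorptive coefficient $-(2\pi/3)\,\alpha_s/4\pi$. This reproduces $-\frac13c_1Q_d$.

## 4.1. Branching ratios.

We define $\lambda_u/\lambda_t=-\kappa e^{i\alpha}$ and $\delta=(\mathcal C^c-\mathcal C^u)/\mathcal C^c$. The $\bar B$ amplitude is then proportional to $1-\kappa e^{i\alpha}\delta$. The up-quark loop enters the CP-averaged ratios to $B\to K_1\gamma$ used in Ref. [1] through the factor $1+\Delta R$, where

$$
\Delta R=-2\kappa\cos\alpha\,{\rm Re}\,\delta+\kappa^2|\delta|^2 .
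$$

With the inputs of Table 1, the new phase changes $\Delta R$ by less than $10^{-3}$. The branching ratios remain limited by the form factor.

Ref. [1] also includes a $W$-exchange term $\epsilon_A=\pm0.07$. Its factorizable part is proportional to $\langle M|\bar u\gamma_\mu P_Lu|0\rangle$, which vanishes for $J^{PC}=1^{+-}$. We omit it, together with the other power corrections.

**Table 1.** Input values. The first three rows follow Ref. [1], and the others are representative choices. We neglect the evolution of $f_\perp$, $a_2^\perp$ and $C_{1,2}$ between the scales.

| Parameters | Values |
|---|---|
| $m_B,\ f_B,\ \lambda_B^{-1}$ | $5.279$ GeV, $0.20$ GeV, $2.15$ GeV$^{-1}$ |
| $T_1(0),\ \sqrt z$ | $0.32,\ 0.29$ |
| $f_\perp,\ a_2^\perp$ | $b_1$: $0.18$ GeV, $0.10$; $h_1$: $0.20$ GeV, $0.35$ |
| $\alpha_s(m_b),\ \alpha_s(\mu_h)$ | $0.22,\ 0.35$ |
| $C_1,\ C_2,\ {\rm Re}\,\mathcal C^c$ | $-0.25,\ 1.11,\ -0.40$ |
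| $\kappa\sin\alpha$ | $0.42$ |

## 4.2. CP-violating asymmetries.

The direct asymmetry is

$$
\mathcal A_{CP}=\frac{\Gamma(\bar B)-\Gamma(B)}{\Gamma(\bar B)+\Gamma(B)}=\frac{2\kappa\sin\alpha\,{\rm Im}\,\delta}{1+\Delta R}\simeq2\kappa\sin\alpha\,\frac{{\rm Im}(\mathcal C^c-\mathcal C^u)}{{\rm Re}\,\mathcal C^c}.\tag{18}
$$

We take $\phi_\perp=6\tau\bar\tau[1+a_2^\perp C_2^{3/2}(2\tau-1)]$. The convolutions of Eq. (5) can be done exactly, using $\int_0^1\tau^j\Lambda\,d\tau=(\pi^2/3-\sum_{m\le j}m^{-2})/(j+1)$ and $\int_0^1Yd\tau=-2\zeta_3$. We find

$$
\begin{aligned}
\int_0^1\frac{d\tau}\tau\phi_\perp k_2&=\frac{25}6-\frac{20\pi^2}{81}+\frac{8\zeta_3}9+a_2^\perp\Big(\frac{2\pi^2}3+\frac{16\zeta_3}3-\frac{755}{81}\Big)=2.798+3.670\,a_2^\perp,\\
\int_0^1\frac{d\tau}\tau\phi_\perp k_1&=\frac29+\frac{2\pi^2}{27}-\frac{8\zeta_3}3+a_2^\perp\Big(\frac{446}{27}-16\zeta_3\Big)=-2.252-2.714\,a_2^\perp .
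\end{aligned}\tag{19}
$$

The up-quark spectator amplitude of $Q_{1,2}$ thus acquires a phase of about $11^\circ$ for both mesons.

At $\sqrt z=0.29$ the known terms are ${\rm Im}[r_2(z)-r_2(0)]=2.65$ [6] and $\int\phi_\perp{\rm Im}\,h\,d\tau=3.28-2.18\,a_2^\perp$. Together with Eq. (19) they give

$$
\begin{aligned}
{\rm Im}(\mathcal C^c-\mathcal C^u)={}&2.65\,C_2\frac{\alpha_s}{4\pi}-\frac{\alpha_s(\mu_h)}{18\pi}H_M\Big\{C_2(1.093-0.726\,a_2^\perp)\\
&+\frac{\alpha_s}2\big[C_2(2.798+3.670\,a_2^\perp)-C_1(2.252+2.714\,a_2^\perp)\big]\Big\}.
\end{aligned}\tag{20}
$$

The second line is new. Table 1 gives $H_{b_1}=1.81$ and $H_{h_1}=2.01$.

**Table 2.** Contributions to $\mathcal A_{CP}$ from Eqs. (18) and (20).

| | $B_d^0\to b_1\gamma$ | $B_d^0\to h_1\gamma$ |
|---|---|---|
| Vertex, $\alpha_s$ | $-10.8\%$ | $-10.8\%$ |
| Charm-loop spectator, $\alpha_s$ | $+2.7\%$ | $+2.4\%$ |
| NLO sum | $-8.2\%$ | $-8.4\%$ |
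| Up-loop spectator, $\alpha_s^2$ (this work) | $+1.1\%$ | $+1.5\%$ |
| Sum | $-7.1\%$ | $-6.9\%$ |

The new term has the same sign as the known spectator term. It is 40% of that term for $b_1$ and 63% for $h_1$. These ratios do not depend on $f_B$, $\lambda_B$, $f_\perp$, $T_1(0)$ or $\alpha_s(\mu_h)$.

Table 2 is not a complete NNLO prediction, for two reasons.

1. The $\alpha_s^2$ charm-loop spectator term is missing. For a heavy charm quark its absorptive part would decouple, and Eq. (5) would give the whole two-loop spectator contribution to the asymmetry. For $m_c\to0$ it must cancel Eq. (5). The physical mass needs a separate calculation.
2. We have not included the three-loop vertex term [7,8]. Its large-$\beta_0$ part [7] alone raises the vertex entry by about 60%.

## 5. Summary

We have obtained the two-loop absorptive hard-spectator kernel of the current-current operators for a massless quark loop, Eq. (5). It is the leading strong phase of the up-quark spectator amplitude in $B\to M\gamma$, which NLO analyses take to be real. For $B_d^0\to(b_1,h_1)\gamma$ it enlarges the spectator contribution to the CP asymmetry by 40–60% and has a negligible effect on the rates. The dispersive part of the kernel and its charm-mass dependence remain open.

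## References

[1] M. J. Aslam and Riazuddin, hep-ph/0607114.

[2] S. W. Bosch and G. Buchalla, hep-ph/0106081; M. Beneke, T. Feldmann and D. Seidel, hep-ph/0106067; A. Ali and A. Y. Parkhomenko, hep-ph/0105302.

[3] T. Becher, R. J. Hill and M. Neubert, hep-ph/0503263.

[4] W. Wang, R.-H. Li and C.-D. Lü, arXiv:0711.0432.

[5] A. Sikandar, M. J. Aslam, I. Ahmed and S. Shafaq, arXiv:2309.01060.

[6] C. Greub, T. Hurth and D. Wyler, hep-ph/9603404.

[7] K. Bieri, C. Greub and M. Steinhauser, hep-ph/0302051.

[8] M. Fael, F. Lange, K. Schönwald and M. Steinhauser, arXiv:2309.14706; C. Greub et al., arXiv:2407.17270.

[9] A. Ali, B. D. Pecjak and C. Greub, arXiv:0709.4422.

[10] M. Czaja et al., arXiv:2608.29864.

[11] R. Bartocci, P. Böer, K. Brune and T. Hurth, arXiv:2611.14318.

[12] M. L. Mangano and S. J. Parke, Phys. Rept. 200 (1991) 301.

[13] S. Caron-Huot and M. Wilhelm, arXiv:1607.06448.

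[14] Z. Kunszt, A. Signer and Z. Trócsányi, hep-ph/9305239.

[15] H. Simma and D. Wyler, Nucl. Phys. B344 (1990) 283.

[16] L. S. Brown, R. D. Carlitz, D. B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[17] M. Beneke, G. Buchalla, M. Neubert and C. T. Sachrajda, hep-ph/0104110.
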